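\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}
\newcommand{\pmt}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Elimination of higher inflection points on hypersurfaces}
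\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a compact two-sided hypersurface of real projective space, of
any dimension, can be approximated in $C^{1,\alpha}$ $(\alpha<1)$ by
hypersurfaces whose dual fronts have only cuspidal edges and swallowtails.
In affine space, their Gauss maps have only folds and cusps. From dimension
three on, such an approximation in $C^2$ is impossible in general. The main
step is a parametric and relative $h$-principle for hypersurfaces whose second
fundamental form has corank at most one. For one-sided hypersurfaces there is
a topological obstruction, which gives a higher-dimensional relative of
M\"obius' theorem on inflection points.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact $n$-manifold without boundary and $P^{n+1}$ the real
projective $(n+1)$-space. Maps are of class $C^\infty$ unless otherwise stated.
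An immersion $f\colon M\to P^{n+1}$ has a normal line bundle $\nu_f$, and is
called {\it two-sided\/} if $\nu_f$ is trivial. Its second fundamental form
$\II_f$ is a section of $S^2T^*M\otimes\nu_f$. Where $f$ is the graph of a
function $g$ in an affine chart, $\II_f$ is the Hessian matrix of $g$.
The {\it inflection points\/} of $f$ are the points at which $\II_f$ has
positive corank. They are the singular points of the {\it dual front}, which
sends $p\in M$ to the tangent hyperplane of $f$ at $p$.

Near a point $p$ of corank one, let $h$ be the determinant of $\II_f$, and let
$\xi$ be a non-vanishing vector field which spans the kernel of $\II_f$ where
$h=0$. We write $h^{(j)}:=\xi^jh$. By Saji, Umehara and Yamada
\cite[Theorem 2.4]{SUY}, $p$ is an {\it $A_{k+1}$-inflection point\/} exactly when
\begin{equation}\label{eq:Ak}
 h=\dots=h^{(k-1)}=0,\qquad h^{(k)}\ne0,\qquad
 \operatorname{rank}d(h,\dots,h^{(k-1)})=k
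\end{equation}
at $p$. The duality established in \cite{SUY} matches these points with the
$A$-type singularities of the dual front, and with the Morin singularities of
the Gauss map in the affine case. In particular, $A_2$-inflection points
correspond to cuspidal edges of the dual and to folds of the Gauss map, and
$A_3$-inflection points correspond to swallowtails and to cusps. (In higher
dimensions these names mean the products of the usual germs with a Euclidean
factor.)

A generic surface has no other inflection points. This is the setting of the
formula of Bleecker and Wilson \cite{BW} and of its projective versions
\cite{SUY,KU}. In higher dimensions, genericity gives much less. Points of
type $A_4$ and points of corank two persist under small perturbations when
$n\ge3$, and moduli appear when $n\ge6$ (see \cite{AGV}). So one would like to
know which kinds of inflection points are really forced on a hypersurface. We
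show that, whatever the dimension, nothing beyond the two kinds seen on surfaces
is needed.

\begin{introtheorem}\label{thm:A}
Let $f\colon M^n\to P^{n+1}$ be a two-sided immersion and $0\le\alpha<1$.
Then $f$ is a $C^{1,\alpha}$-limit of immersions having only $A_2$- and
$A_3$-inflection points. The dual fronts of these immersions have only cuspidal
edges and swallowtails. If $f(M)\subset\R^{n+1}$, their Gauss maps have only
folds and cusps.
\end{introtheorem}

If $f$ is an embedding, so are the approximations. The theorem applies equally
in the sphere and in hyperbolic space, since the former covers $P^{n+1}$ and the
latter is an open subset of it. For $n\ge3$, the $C^{1,\alpha}$-topology cannot
be replaced by the $C^2$-topology (Example~\ref{ex:sharp}). We do not decide
here whether the swallowtails can be removed as well when $n\geq 3$.

The proof has two independent parts. The first removes all points of corank at
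least two, and is a complete $h$-principle. We call $(f,G)$ a {\it formal
pair\/} if $f$ is an immersion and $G$ is a section of $S^2T^*M\otimes\nu_f$
whose corank is everywhere at most one.

\begin{introtheorem}\label{thm:B}
Let $(f_z,G_z)_{z\in\Lambda}$ be a smooth family of formal pairs over a compact
manifold $\Lambda$. Suppose that $G=\II_f$ near a closed set
$C\subset M\times\Lambda$ containing $M\times\partial\Lambda$, and let
$0\le\alpha<1$. Then there is a homotopy $(f^s,G^s)$ $(0\le s\le1)$ of such
families, starting at $(f,G)$ and fixed near $C$, such that $G^1=\II_{f^1}$
and every $f^s$ is as close to $f$ in $C^{1,\alpha}$ as we wish.

Consequently, $f\mapsto(f,\II_f)$ is a weak homotopy equivalence from the space
of immersions without inflection points of corank $\ge2$ to the space of formal
pairs.
\end{introtheorem}

The second part needs only a small change of the second fundamental form.

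\begin{introtheorem}\label{thm:C}
A two-sided immersion without inflection points of corank $\ge2$ is a
$C^2$-limit of immersions having only $A_2$- and $A_3$-inflection points.
\end{introtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\nu_f$ is trivial, any Riemannian metric $G$ on $M$ gives a formal pair
$(f,G)$. Apply Theorem~\ref{thm:B} with $\Lambda$ a point and $C$ empty, and
then apply Theorem~\ref{thm:C} to $f^1$.
\end{proof}

Theorem~\ref{thm:B} does not require $f$ to be two-sided. Together with
Lemma~\ref{lem:generic} below, it shows that an arbitrary immersion $f$ is a
$C^{1,\alpha}$-limit of immersions with only $A$-type inflection points if and
only if some formal pair $(f,G)$ exists. This condition can fail. M\"obius'
theorem says that a simple non-contractible closed curve in $P^2$ must have
inflection points, and Arnold \cite{Ar} looked for analogues of it in higher
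dimensions. In most dimensions we find that inflection points of corank at
least two are forced.

\begin{introproposition}\label{prop:D}
Suppose that none of $n+1$, $n+2$, $n+3$ is a power of $2$. Then every compact
embedded hypersurface of $P^{n+1}$ which is homologous modulo $2$ to a
hyperplane has an inflection point of corank $\ge2$.
\end{introproposition}

Thus two-sidedness cannot be dropped from Theorem~\ref{thm:A}, already for
$n=4$. We also record an analytic consequence. The Fourier transform of the area
measure of a strictly convex hypersurface decays like $|y|^{-n/2}$. Every shape
can be realized with a loss in the exponent of at most $1/4$, independently of
$n$.

\begin{introcorollary}\label{cor:E}
Every compact orientable immersed hypersurface of $\R^{n+1}$ is a
$C^{1,\alpha}$-limit $(\alpha<1)$ of immersions $f$ whose area measure
$d\sigma$ satisfies
\[
 \int_M e^{i\,y\cdot f}\,d\sigma=O\bigl(|y|^{-n/2+1/4}\bigr)
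 \qquad(y\in\R^{n+1},\ |y|\to\infty).
\]
\end{introcorollary}

\begin{proof}
Take $f$ with only $A_2$- and $A_3$-inflection points, and localize in $M$ and
in $y/|y|$. The pieces on which the phase has no critical point decay rapidly.
On the others we can write the phase as $\lambda(g(x)-z\cdot x)$, where
$\lambda$ is comparable to $|y|$, $z$ is a parameter, and the Hessian $A$ of $g$
in $x'=(x_1,\dots,x_{n-1})$ is invertible. Stationary phase in $x'$ gives
$\lambda^{-(n-1)/2}$ times an integral in $x_n$ with phase
$\lambda\psi(x_n,z)$ and amplitude bounded in $C^1$. Here $\psi''$ is the
restriction of $h/\det A$ to the curve $\nabla_{x'}g=z'$. The tangent vectors
of these curves span the kernel of the Hessian where $h=0$, so they can be used
as $\xi$ in \eqref{eq:Ak}. Hence one of $\psi''$, $\psi'''$, $\psi''''$ is
non-zero, and van der Corput's lemma \cite[Chapter VIII]{St} supplies the
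factor $\lambda^{-1/4}$.
\end{proof}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:prelim}.
Section~\ref{sec:cell} contains the main construction, from which
Theorem~\ref{thm:B} is deduced in Section~\ref{sec:h}.
Section~\ref{sec:obs} treats the two obstructions mentioned above.

\bigskip
This work is modelled on the simplification of singularities of functions by
Igusa \cite{Ig}, of smooth maps by Eliashberg and Mishachev \cite{EM1}, and of
Lagrangian and Legendrian fronts by Entov \cite{En} and \'Alvarez-Gavela
\cite{AG}. The closest result is that of \cite{AG}. It simplifies one front
projection of a Legendrian submanifold by a $C^0$-small isotopy, whenever
homotopy theory permits. It gives no control of the dual projection, so the
deformed Legendrian lift of $f$ need not come from an immersed hypersurface.
Our problem is to simplify one projection while keeping the other one regular.
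For maps which are not required to be gradients, the $h$-principle for corank
at most one goes back to Feit \cite{Fe}. For Hessians the condition is not
ample in the sense of Gromov \cite{Gr}, because it can omit a single point from
a line $H+t\,e\otimes e$. Conditions on the principal curvatures of open
hypersurfaces were treated by Ghomi and Kossowski \cite{GK}. We use corrugations
as in \cite{Gr}, and the holonomic approximation theorem of \cite{EM2}. The
oscillation in the proof of Theorem~\ref{thm:C} is a form of the wrinkling of
\cite{EM1}.

\section{Preliminaries and a proof of Theorem~\ref{thm:C}}\label{sec:prelim}

For a function $g$ on an open subset of $\R^N$ and $k\le N$, we set
\[
 H_k(g):=(g_{x_ix_j})_{1\le i,j\le k}.
\]
We consider a field $A$ of symmetric forms in either of two situations:
\begin{enumerate}
\item[(a)] $A=\II_f$, expressed by means of a fixed metric on $M$ and a local
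 unit normal for the round metric of $P^{n+1}$;
\item[(b)] $A=H_k(g)$.
\end{enumerate}
Put $h:=\det A$. We assume that $A$ has corank at most one everywhere and that
$Z:=\{h=0\}$ is compact. Near $Z$, the eigenvalue of $A$ of least absolute value
is simple. Its unit eigenvector $\xi$ is smooth up to sign, and in case (b) we
regard it as a vector in $\R^k\times\{0\}\subset\R^N$. On $Z$ the adjugate
matrix is
\begin{equation}\label{eq:adj}
 \adj A=P\,\xi\otimes\xi,\qquad P:=\tr(\adj A)\ne0 .
\end{equation}
As before, $h^{(j)}:=\xi^jh$.

\begin{lemma}\label{lem:generic}
After an arbitrarily $C^\infty$-small perturbation of $f$ or $g$ supported near
$Z$, each map $(h,\dots,h^{(j-1)})$ has rank $j$ at its zeros. Then $Z$ contains
no arc of an integral curve of $\xi$, and in case {\rm(a)} every inflection
point satisfies \eqref{eq:Ak} for some $k$.
\end{lemma}

\begin{proof}
The function $h^{(j)}$ depends on the $(j+2)$-jet, and $dh\ne0$ on the corank
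one locus in the space of $2$-jets. For $j\ge1$, $h^{(j)}$ is an affine function
of the derivatives of order $j+2$, with linear part
$\tr(\adj A\cdot\partial_\xi^jA)$. By \eqref{eq:adj}, this linear part does not
vanish on the $(j+2)$-th tensor power of $\xi$. So the equations
$h=\dots=h^{(j-1)}=0$ are independent and define a submanifold of codimension
$j$ in the jet space. Thom's transversality theorem gives the first assertion.
When $j$ exceeds the dimension of the domain there are no zeros, and the
remaining assertions follow.
\end{proof}

The next lemma is a standard consequence of non-trapping (cf.\ \cite[\S6.4]{DH}).

\begin{lemma}\label{lem:function}
Let $\xi$ be a non-vanishing vector field near a compact set $Z$ which contains
no arc of an orbit of $\xi$. Then there is a function $a$, compactly supported
near $Z$, such that $\xi a>0$ on $Z$. If an involution $\iota$ preserves $Z$ and
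takes $\xi$ to $-\xi$, we can choose $a$ with $a\circ\iota=-a$.
\end{lemma}

\begin{proof}
Let $p\in Z$. The orbit of $p$ has points outside $Z$ arbitrarily near $p$ on
both sides. So $p$ lies in a flow box $B\times[t_0,t_1]$, with
$\xi=\partial/\partial t$, whose intersection with $Z$ is contained in
$B\times J$ for a compact interval $J\subset(t_0,t_1)$. Put
$a_p:=\beta(y)\rho(t)$, where $\beta\ge0$ is compactly supported in $B$ and
positive at $p$, and $\rho$ is compactly supported in $(t_0,t_1)$ with $\rho'=1$
on $J$. Then $\xi a_p\ge0$ on $Z$, with strict inequality at $p$. A finite sum
of such functions is the required $a$. For the last assertion, replace $a$ by
$a-a\circ\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a global unit normal $\nu$. We may assume that $f$ is as in
Lemma~\ref{lem:generic}. The two choices of $\xi$ form a double cover of a
neighborhood $O$ of $Z$. On this cover, Lemma~\ref{lem:function} gives an odd
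function $\phi$ with $\xi\phi>0$ over $Z$. Both $\cos(\phi/\eps)$ and
$d\phi\otimes d\phi$ are well defined on $O$, and so is
\[
 q:=(\adj A)(d\phi,d\phi).
\]
By \eqref{eq:adj}, there is a compact neighborhood $O_1\subset O$ of $Z$ on
which $q$ and $\xi\phi$ do not vanish. Take a function $\chi$, compactly
supported in $O$ and equal to $1$ near $O_1$. For constants $\eta,\eps>0$, set
\[
 f_\eps:=\exp_f(w\nu),\qquad w:=\eta\,\eps^2\chi\cos(\phi/\eps).
\]
The second fundamental form of a normal graph is a smooth function of the
$2$-jet of $w$. With the appropriate sign convention, it equals $A+\nabla^2w$
when $w=0$ and $dw=0$. Hence $\II_{f_\eps}=B(x,\phi(x)/\eps,\eps)$, where
$B(x,\theta,\eps)$ is periodic in $\theta$, smooth up to $\eps=0$, and
\[
 B(x,\theta,0)=A-\eta\chi\cos\theta\;d\phi\otimes d\phi .
\]
Fix $\eta$ so small that, for all $\theta$, this form is nondegenerate outside
the interior of $O_1$, and that on $O_1$ its eigenvalue of least absolute value
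is simple with an eigenvector not annihilated by $d\phi$. The same then holds
for $\II_{f_\eps}$ when $\eps$ is small.

On $O_1$, let $h_\eps:=\det\II_{f_\eps}$, and normalize the eigenvector
$\xi_\eps$ by $\xi_\eps\phi=1$. The operator $\eps\xi_\eps$ acts on functions
of $(x,\theta,\eps)$ as $\partial/\partial\theta$ plus $\eps$ times a smooth
vector field, and $\det B(x,\theta,0)=h-\eta q\cos\theta$. Therefore
\[
 \eps\,\xi_\eps h_\eps=\eta q\sin\theta+O(\eps),\qquad
 \eps^2\xi_\eps^2h_\eps=\eta q\cos\theta+O(\eps).
\]
So for small $\eps$ the functions $h_\eps$, $\xi_\eps h_\eps$,
$\xi_\eps^2h_\eps$ have no common zero. This property does not depend on the
normalization of $\xi_\eps$, and it survives $C^\infty$-small perturbations.
After a second use of Lemma~\ref{lem:generic}, every inflection point satisfies
\eqref{eq:Ak} with $k=1$ or $k=2$. Finally, the $C^2$-distance from $f_\eps$ to
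$f$ is $O(\eta)+O(\eps)$.
\end{proof}

\section{Hessians of corank at most one}\label{sec:cell}

Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices, and
$X_m\subset\Sym_m$ the open set of those of corank at most one. We denote by
$Y\subset X_n$ the open set of matrices whose leading principal minors of orders
$1,\dots,n-1$ are all non-zero. Diagonalization shows that every element of
$X_n$ lies in $Y$ after a change of basis.

We repeatedly use two elementary properties of a matrix
\[
 T=\pmt{A&c\\ {}^tc&t}\in\Sym_m,\qquad A\in\Sym_{m-1}.
\]
\begin{enumerate}
\item[(I)] If the matrix $(A\ c)$ has rank $m-1$, then $T\in X_m$ for every
 $t$. If moreover $\det T=0$, the kernel of $T$ is spanned by
 \[
   u:=\bigl(-(\adj A)c,\ \det A\bigr).
 \]
 The hypothesis holds exactly when $A$ is invertible, or $A$ has corank one and
 $c$ is not orthogonal to its kernel.
\item[(II)] If $t\ne0$, the kernel of $T$ consists of the vectors
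 $(v,-c\cdot v/t)$ with $v\in\ker(A-c\,{}^tc/t)$. In particular, if $A$ stays in
 a compact subset of $X_{m-1}$ and $c$ stays bounded, then $T\in X_m$ for all
 sufficiently large $|t|$.
\end{enumerate}

The idea is to corrugate in the last variable. This makes $|t|$ large, so that
(II) applies, except in thin layers where $t$ changes sign. In those layers we
arrange for (I) to hold, by adding a second wave which controls the column $c$.
This is possible only if the kernel of $A$ can be oriented, so an orientation
must be carried through the induction.

From now on $N\ge n$, and the coordinates $x_{n+1},\dots,x_N$ of $\R^N$ are
parameters. Homotopies will be concatenations of linear homotopies between
smooth maps.

\begin{proposition}\label{prop:cell}
Let $V\subset\R^N$ be open and $g\in C^\infty(V)$. Let $G\colon V\to Y$ be a
smooth map which equals $H_n(g)$ outside a compact set. Then there is a function
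$\tilde g$, equal to $g$ outside a compact set, such that $H_n(\tilde g)$ takes
values in $X_n$ and is joined to $G$ by a compactly supported homotopy in $X_n$.
\end{proposition}

\begin{proof}
Let $G_m$ be the upper left $m\times m$ block of $G$. We construct functions
$g_1,\dots,g_n$, each equal to $g$ outside a compact set, such that
\begin{enumerate}
\item[$(1)_m$] $H_m(g_m)$ takes values in $X_m$, and is joined to $G_m$ by a
 compactly supported homotopy in $X_m$;
\item[$(2)_m$] the line bundle $\ker H_m(g_m)$ over the set
 $\{\det H_m(g_m)=0\}$ is orientable.
\end{enumerate}
Then $\tilde g:=g_n$ proves the proposition. Since $X_1=\R$, we can take
$g_1:=g$. Suppose that $2\le m\le n$ and that $g_{m-1}$ has been found. Write
\[
 H_m(g_{m-1})=\pmt{A&b\\ {}^tb&d},\qquad Z:=\{\det A=0\},
\]
and let $\nabla'$ be the gradient in $x_1,\dots,x_{m-1}$.

\smallskip
{\it Step 1: the perturbation.}
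The set $Z$ is compact, because $G_{m-1}$ is invertible. Properties $(1)_{m-1}$
and $(2)_{m-1}$ persist under $C^2$-small compactly supported perturbations. So
we may assume the conclusion of Lemma~\ref{lem:generic} for $A$. By $(2)_{m-1}$,
the eigenvector $\xi$ can be chosen as a vector field near $Z$. A large multiple
of the function in Lemma~\ref{lem:function} gives $a\in C_c^\infty(V)$ such that
\begin{equation}\label{eq:twist}
 c:=b+\nabla'a\quad\text{satisfies}\quad c\cdot\xi>0\ \text{ on } Z.
\end{equation}
Thus $(A\ c)$ has rank $m-1$ on all of $V$.

Choose a compact set $L\subset V$ containing a neighborhood of $Z$, the support
of $a$, the support of the homotopy from $A$ to $G_{m-1}$, and the set where
$H_n(g_{m-1})\ne G$. Take $\chi\in C_c^\infty(V)$ equal to $1$ on an open set
$W\supset L$. Let $S$ be a smooth $2\pi$-periodic function with $S'(\theta)=1$
whenever $|\sin\theta|\le1/2$, and put $\lambda:=4(1+\max|a|\max|S''|)$. We set
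\begin{equation}\label{eq:wave}
 g_m:=g_{m-1}+\eps\bigl(\lambda\chi\sin\theta+a\,S(\theta)\bigr),
 \qquad\theta:=x_m/\eps .
\end{equation}
Then $H_m(g_m)=\pmt{A_\eps&c_\eps\\ {}^tc_\eps&t_\eps}$, where
\begin{align*}
 A_\eps&=A+O(\eps),\\
 c_\eps&=b+S'(\theta)\nabla'a+\lambda\cos\theta\,\nabla'\chi+O(\eps),\\
 t_\eps&=\eps^{-1}\bigl(-\lambda\chi\sin\theta+aS''(\theta)\bigr)+O(1)
\end{align*}
on the support of $\chi$, and nothing has changed elsewhere. In particular,
$c_\eps$ is bounded on that support, and
\begin{align}
 c_\eps&=c+O(\eps)&&\text{on } L\cap\{|\sin\theta|\le1/2\},\label{eq:thin}\\
 |t_\eps|&\ge\eps^{-1}-O(1)&&\text{on } W\cap\{|\sin\theta|\ge1/4\}.
 \label{eq:thick}
\end{align}
Below, $\eps$ is sufficiently small.

\smallskip
{\it Step 2: proof of $(1)_m$.}
We join $H_m(g_m)$ to $G_m$ by four homotopies, each supported in the support
of $\chi$. Off $L$, the upper left block will be invertible throughout, so only
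the points of $L$ need attention.

First move $(A_\eps,c_\eps)$ linearly to $(A,c)$, keeping $t_\eps$ fixed. Where
$|\sin\theta|\le1/2$, all these matrices lie in $X_m$ by \eqref{eq:twist},
\eqref{eq:thin} and (I). At the other points of $L$ they lie in $X_m$ by
\eqref{eq:thick} and (II). In particular, $H_m(g_m)$ takes values in $X_m$.

Next move $t_\eps$ linearly to $d+\tau\chi$, where $\tau$ is a large constant.
This is allowed by (I). Then move $A$ to $G_{m-1}$ by the homotopy of
$(1)_{m-1}$. If $\tau$ is large enough, we remain in $X_m$ by (II). Finally,
since $G_{m-1}$ is invertible, we can move the last row and column linearly to
those of $G_m$.

\smallskip
{\it Step 3: proof of $(2)_m$.}
Let $Z':=\{\det H_m(g_m)=0\}$. The open sets
\[
 V_1:=(V\setminus L)\cup\{|\sin\theta|<1/2\},\qquad
 V_2:=W\cap\{|\sin\theta|>1/4\}
\]
cover $V$. On $V_1$ the matrix $(A_\eps\ c_\eps)$ has rank $m-1$. So by (I), the
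vector
\[
 u:=\bigl(-(\adj A_\eps)c_\eps,\ \det A_\eps\bigr)
\]
orients the kernel over $Z'\cap V_1$.

By \eqref{eq:thick} and (II), as $\eps\to0$ the set $Z'\cap V_2$ is contained in
arbitrarily small neighborhoods of $Z$, and the kernel over it is uniformly
close to the line spanned by $(\xi,0)$. We orient the kernel there by requiring
a positive inner product with $(-P\xi,0)$, where $P$ is as in \eqref{eq:adj}.

A point of $Z'\cap V_1\cap V_2$ is close to $Z$. It therefore lies in $L$ and
satisfies $|\sin\theta|<1/2$. By \eqref{eq:adj} and \eqref{eq:thin}, at such a
point
\[
 u=\bigl(-P\,(c\cdot\xi)\,\xi,\ 0\bigr)+o(1)\qquad(\eps\to0).
\]
In view of \eqref{eq:twist}, the two orientations agree. This completes the
induction.
\end{proof}

\section{A proof of Theorem~\ref{thm:B}}\label{sec:h}

We first remove the assumption that $G$ takes values in $Y$, and then make the
perturbation small by scaling. We use the holonomic approximation theorem in its
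relative form.

\begin{fact}[{\cite[Theorem 3.1.1 and the remarks following it]{EM2}}]
\label{fact:HA}
Let $U\subset\R^N$ be open, $\Sigma\subset U$ a compact polyhedron of positive
codimension, and $\Sigma_0\subset\Sigma$ a subpolyhedron. Let $F$ be a section
of $J^2(U,\R)$ which is the $2$-jet of a function near $\Sigma_0$. For any
$\eps,\rho>0$, there are a diffeomorphism $\kappa$ of $U$ and a function
$\hat g$ defined near $\kappa(\Sigma)$ with the following properties. The map
$\kappa$ moves points by less than $\rho$ and is the identity near $\Sigma_0$.
The $2$-jet of $\hat g$ is $\eps$-close to $F$, and equals $F$ near $\Sigma_0$.
\end{fact}

\begin{definition}
A {\it local pair\/} on an open set $U\subset\R^N$ consists of a smooth function
$g$ and a smooth map $G\colon U\to X_n$. It is {\it holonomic\/} at the points
where $G=H_n(g)$. A {\it deformation\/} of $(g,G)$ is a family $(g+s\psi,G^s)$
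$(0\le s\le1)$ of local pairs with $G^0=G$, which is constant outside a compact
set.
\end{definition}

Deformations can be composed, since $g$ and $G$ vary independently.

\begin{lemma}\label{lem:local}
Let $(g,G)$ be a local pair on $U$ which is holonomic near a relatively closed
set $C$, and let $K\subset U$ be compact. Then a deformation compactly supported
in $U\setminus C$ makes the pair holonomic near $K$.
\end{lemma}

\begin{proof}
Take a compact $N$-dimensional polyhedron $K'\subset U$ containing $K$ in its
interior, and a compact neighborhood $K''\subset U$ of $K'$. There is $\eps>0$
such that each ball of radius $3\eps$ centered at a point of $G(K'')$ lies in
$Y$ after some change of basis. Choose $\rho>0$ so small that:
\begin{itemize}
\item the $\rho$-neighborhood of $K$ lies in $K'$, and the $5\rho$-neighborhood
 of $K'$ lies in $K''$;
\item the pair is holonomic at all points of $K''$ within distance $5\rho$ of
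 $C$;
\item $G$ varies by less than $\eps$ on subsets of $K''$ of diameter at most
 $2\rho$.
\end{itemize}
Triangulate $K'$ by simplices of diameter less than $\rho$. Let $\Sigma$ be the
$(N-1)$-skeleton, and $\Sigma_0$ the union of its simplices at distance at most
$3\rho$ from $C$. Let $F$ be the $2$-jet of $g$ with the block $H_n(g)$ replaced
by $G$. Fact~\ref{fact:HA} gives $\kappa$, moving points by less than $\rho/2$,
and $\hat g$ with $|H_n(\hat g)-G|<\eps$ near $\kappa(\Sigma)$. After shrinking
its domain, we may assume that $\hat g=g$ within distance $2\rho$ of $C$.

Let $0\le\chi\le1$ be compactly supported in the domain of $\hat g$ and equal to
$1$ near $\kappa(\Sigma)$. Deform linearly to
\[
 g':=g+\chi(\hat g-g),\qquad G':=G+\chi\bigl(H_n(\hat g)-G\bigr).
\]
The new pair is holonomic near $\kappa(\Sigma)$, and is unchanged within
distance $2\rho$ of $C$.

The images under $\kappa$ of the closed $N$-simplices cover $K$, and have
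diameter less than $2\rho$. On those which meet $C$, the pair is already
holonomic. On the interior $V$ of any other one, $G'$ takes values in $Y$ after
a linear change of $x_1,\dots,x_n$, and $G'=H_n(g')$ outside a compact subset of
$V$. We apply Proposition~\ref{prop:cell} on each of these disjoint sets.
\end{proof}

\begin{lemma}\label{lem:small}
For any $\alpha<1$, the deformation in Lemma~\ref{lem:local} can be chosen with
$\|\psi\|_{C^{1,\alpha}}$ arbitrarily small.
\end{lemma}

\begin{proof}
We measure distances in $\R^N$ by the maximum norm. For small $\delta>0$,
consider the cubes $Q=\delta(k+[0,1]^N)$, $k\in\Z^N$, which meet $K$, and put
$Q^*:=\delta(k+[-1,2]^N)\subset U$. We say that $Q$ has class $0$ if $Q^*$ meets
$C$. In that case the pair is holonomic on $Q^*$, provided $\delta$ is small.
Divide the other cubes into classes $1,\dots,3^N$ according to $k$ modulo $3$.
Within each of these classes, the cubes $Q^*$ have disjoint interiors.

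We treat the classes one after another, deforming only in the interiors of the
corresponding $Q^*$. We claim that the following can be achieved after class
$j$, with $\rho_j\in(0,1]$ and all other bounds independent of $\delta$.
\begin{enumerate}
\item[(i)] The pair is holonomic on the $\rho_j\delta$-neighborhood of the
 cubes of classes $\le j$.
\item[(ii)] On the union of all $Q^*$, the map $G$ takes values in a fixed
 compact subset of $X_n$, and its derivatives of order $l$ are $O(\delta^{-l})$.
\item[(iii)] The derivatives of order $l$ of the total change $\psi$ of $g$ are
 $O(\delta^{2-l})$.
\end{enumerate}
This is clear for $j=0$. Assume it for $j$, and let $Q$ have class $j+1$.
Rescale $Q^*$ to $[-1,2]^N$, replacing the current pair by
\[
 \delta^{-2}g(\delta(k+y))-\ell(y),\qquad G(\delta(k+y)),
\]
where $\ell$ is the affine function that makes the first entry vanish to first
order at $0$. By (ii) and (iii), all pairs so obtained, for all $Q$ and
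$\delta$, lie in a $C^\infty$-compact set of local pairs on $[-1,2]^N$. There
are only finitely many possibilities for the union $D$ of the rescaled cubes of
classes $\le j$ which lie within distance $1$ of $[-1,2]^N$. So it suffices to
treat a compact set $\mathcal C$ of pairs which are holonomic on the
$\rho_j$-neighborhood of a fixed $D$.

Let $(g_0,G_0)\in\mathcal C$. Apply Lemma~\ref{lem:local} on $(-1,2)^N$ to the
compact set $[0,1]^N$, relative to the closed $\rho_j/2$-neighborhood $D'$ of
$D$. We get a deformation $(g_0+s\psi_0,G_0^s)$ whose end is holonomic on the
$r$-neighborhood of $[0,1]^N$, for some $r\in(0,1)$. Take
$\chi\in C_c^\infty((-1,2)^N)$ equal to $1$ on that neighborhood. For
$(g,G)\in\mathcal C$ close to $(g_0,G_0)$, the map
\[
 E:=\bigl(G-H_n(g)\bigr)-\bigl(G_0-H_n(g_0)\bigr)
\]
is small, and it vanishes on $D'$. Set
\[
 G^s:=G+(G_0^s-G_0)-s\chi E .
\]
This is uniformly close to $G_0^s$, so it takes values in a fixed compact subset
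of $X_n$. Moreover,
\[
 G^1-H_n(g+\psi_0)=(1-\chi)E+G_0^1-H_n(g_0+\psi_0).
\]
Hence $(g+s\psi_0,G^s)$ is a deformation whose end is holonomic on $D'$ and on
the $r$-neighborhood of $[0,1]^N$. Since $\mathcal C$ is compact, finitely many
choices of $(\psi_0,G_0^s,\chi,r)$ serve for all its elements. Scaling back, we
obtain (i)--(iii) for $j+1$.

After the last class, the pair is holonomic near $K$, and the support of the
deformation misses $C$. By (iii), $\|\psi\|_{C^{1,\alpha}}=O(\delta^{1-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $C_0$ be a closed neighborhood of $C$ near which $G=\II_f$. Cover the
closure of the complement of $C_0$ by compact sets $K_1,\dots,K_r$ contained in
$M\times\operatorname{int}\Lambda$. We take them so small that, near each $K_i$,
the hypersurfaces $f_z$ are graphs over a fixed hyperplane in a fixed affine
chart, and $z$ stays in a chart of $\Lambda$. The same is then true of every
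family sufficiently $C^1$-close to $f$.

Suppose that we have achieved $G=\II_f$ near
$C_{i-1}:=C_0\cup K_1\cup\dots\cup K_{i-1}$ by a small deformation. Near $K_i$,
write the current family as the graphs of $x\mapsto g(x,z)$, where
$(x,z)\in U\subset\R^N$ and $N=n+\dim\Lambda$. The vertical direction
trivializes the normal bundle of every such graph, and in this trivialization
the second fundamental form is $H_n(g)$. So $(g,G)$ is a local pair.
Lemma~\ref{lem:small}, applied to $K_i$ relative to $C_{i-1}\cap U$, gives a
compactly supported deformation. The graphs of $g+s\psi$, with the forms $G^s$,
define a homotopy of families of formal pairs. It is fixed near $C_{i-1}$,
arbitrarily small in $C^{1,\alpha}$, and achieves $G=\II_f$ near $C_i$. After
$r$ steps we have the first assertion. The second follows by taking $\Lambda$ to
be a disc of arbitrary dimension.
\end{proof}

\section{Obstructions}\label{sec:obs}

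We first show that the topology in Theorems~\ref{thm:A} and \ref{thm:B} cannot
be strengthened to $C^2$.

\begin{example}\label{ex:sharp}
Let $n\ge3$, and suppose that a hypersurface contains the germ at $0$ of the
graph of
\[
 g=x_1^3+x_2^3+x_1x_2x_3+x_3^2+\dots+x_n^2 .
\]
The lower right $(n-2)\times(n-2)$ block of the Hessian is invertible, and its
Schur complement is
\[
 \pmt{6x_1&x_3\\x_3&6x_2}+O(|x|^2).
\]
On the subspace $x_4=\dots=x_n=0$, this is a map $\R^3\to\Sym_2\cong\R^3$ of
local degree $\pm1$ at $0$. Every uniformly close map has a zero. So every
$C^2$-close hypersurface has an inflection point of corank two.
\end{example}

The last proof uses the behavior of ordered eigenvalues under a change of sign,
in the manner of the work of Friedland, Robbin and Sylvester \cite{FRS} on the
crossing of eigenvalues.

\begin{proof}[Proof of Proposition~\ref{prop:D}]
The hypothesis implies $n\ge4$. Let $M$ be the hypersurface, $L$ the
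tautological line bundle of $P^{n+1}$, and $\gamma:=w_1(L)$. All cohomology is
taken modulo $2$. The normal bundle of $M$ is $L|_M$, and $\gamma^n[M]=1$. Since
$TM\oplus L\oplus\R\cong L^{\oplus(n+2)}$, the total Stiefel--Whitney classes
satisfy
\begin{equation}\label{eq:SW}
 w(TM)=(1+\gamma)^{n+1},\qquad w(TM\otimes L)=(1+\gamma)^{-1}.
\end{equation}

Suppose that $\II$ has corank at most one everywhere. Let
$\lambda_1\le\dots\le\lambda_n$ be the principal curvatures with respect to a
local unit normal. Reversing the normal replaces $\lambda_i$ by
$-\lambda_{n+1-i}$. So their median $\mu$ is a continuous section of $L|_M$.
Let $W$ be the zero set of a smooth section which is close to $\mu$ and
transversal to zero. Then $\gamma^{n-1}[W]=1$. It follows that
\begin{equation}\label{eq:power}
 (1+\gamma)^m\ne1\ \text{ on } W\qquad(m=n+1,\ n+2,\ n+3).
\end{equation}
Indeed, write $m=2^ab$ with $b\ge3$ odd. The lowest term of $(1+\gamma)^m-1$ is
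$\gamma^{2^a}$, and $2^a\le(n+3)/3\le n-1$.

Let $n$ be even. Where $\mu=0$, the two middle eigenvalues are opposite and are
not both zero, so $\II$ is nondegenerate. Hence $\II$ is nondegenerate on $W$,
and $TM\cong TM\otimes L$ there. By \eqref{eq:SW}, $(1+\gamma)^{n+2}=1$ on $W$,
contrary to \eqref{eq:power}.

Let $n$ be odd. Where $\mu=0$, the middle eigenvalue is zero and is therefore
simple. Hence over $W$ we have $TM=E\oplus\ell$, where $\ell$ is the middle
eigenline and $\II$ is nondegenerate on $E$. Thus $E\cong E\otimes L$. With
$\beta:=w_1(\ell)$, this gives $w(TM)(1+\beta+\gamma)=w(TM\otimes L)(1+\beta)$
on $W$, that is,
\begin{equation}\label{eq:odd}
 (1+\gamma)^{n+3}+1=\beta\bigl((1+\gamma)^{n+2}+1\bigr).
\end{equation}
The part of degree two reads $\beta\gamma=e\gamma^2$, where
$e:=\binom{n+3}{2}$ modulo $2$. Since $(1+\gamma)^{n+2}+1$ is divisible by
$\gamma$, we may replace $\beta$ by $e\gamma$ in \eqref{eq:odd}. We obtain
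$(1+\gamma)^{n+3}=1$ if $e=0$, and $(1+\gamma)^{n+1}=1$ if $e=1$. Both
contradict \eqref{eq:power}.
\end{proof}

\end{document}
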